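\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}
\newcommand{\HH}{\mathbf H}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Complete non-minimal biminimal surfaces]{On complete biminimal surfaces and the global Chen conjecture}
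\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete, bounded surfaces in the Euclidean and in the hyperbolic $3$-space which satisfy the normal component of the biharmonic equation and have nowhere vanishing mean curvature. It follows that the global Chen conjecture is false for biminimal submanifolds of $\R^n$, in every dimension $m\geq2$ and in every codimension. We also locate the volume growth at which it fails: the bound $\log\vol\mathcal B_r=O(r^2(\log r)^\alpha)$ for geodesic balls forces minimality if and only if $\alpha\leq1$. The construction removes the branch points of a complete branched surface by superposing solutions of a Dirac equation.
\end{abstract}

\subjclass[2020]{53C42, 53C43, 58E20}
\keywords{Biharmonic submanifolds, biminimal immersions, Chen conjecture, spinor representation, complete bounded surfaces}

\maketitle

\section{Introduction}\label{intro}

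Let $\varphi:M^m\to\R^n$ be an immersion with mean curvature vector field $\HH$. Following B.-Y.~Chen \cite{Chen}, one says that $\varphi$ is \emph{biharmonic} when $\Delta\HH=0$. In this paper $\Delta=\operatorname{div}\grad$, and manifolds are connected and have no boundary. For an arbitrary target, biharmonic maps are the critical points of
$$
E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_g\,,
$$
where $\tau$ is the tension field (see \cite{Jiang}). Let $N^n(c)$ be the simply connected space form of curvature $c$, and denote by $B$ and $A$ the second fundamental form and the shape operator of a submanifold. The Euler--Lagrange equation splits into a normal and a tangential part.

\begin{theorem}[see \cite{CMO}]
An isometric immersion $M^m\to N^n(c)$ is biharmonic if and only if
\begin{subequations}
\begin{align}
\Delta^\perp\HH-\trace B(\cdot,A_{\HH}\,\cdot)+mc\,\HH&=0\,,\label{normal}\\
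4\trace A_{\nabla^\perp_{(\cdot)}\HH}(\cdot)+m\grad|\HH|^2&=0\,.\label{tangent}
\end{align}
\end{subequations}
\end{theorem}

Together these equations are overdetermined. By itself, \eqref{normal} is a determined elliptic system, which says that $\varphi$ is critical for $E_2$ under normal variations. Following Loubeau and Montaldo \cite{LM}, we call $\varphi$ \emph{$\lambda$-biminimal} if the left side of \eqref{normal} equals $\lambda\HH$, where $\lambda$ is a constant. For a hypersurface with mean curvature function $H$ this reads
\begin{equation}\label{bimin}
\Delta H=(|A|^2-mc+\lambda)\,H\,.
\end{equation}
Every biharmonic submanifold is $0$-biminimal.

Chen conjectured that biharmonic submanifolds of $\R^n$ are minimal. The \emph{global} form of the conjecture, put forward by Akutagawa and Maeta \cite{AM}, asserts this for complete submanifolds. There have been two lines of attack.

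The first is local, and plays \eqref{normal} against \eqref{tangent}. In this way Montaldo, Oniciuc and Ratto \cite{MOR} settled the case of cohomogeneity one hypersurfaces, and they drew attention to the local character of the obstruction. Recently Fu, Hong and Yang \cite{FHY1} and Wang \cite{Wang} proved that all biharmonic hypersurfaces of $N^n(c)$, $c\le0$, are minimal. For partial results in higher codimension see \cite{FHY2}.

The second line is global, works in any codimension and discards \eqref{tangent}. If $c\le0$ and $\lambda\ge0$, a $\lambda$-biminimal submanifold satisfies
\begin{equation}\label{KO}
\Delta|\HH|^2\ \geq\ 2|\nabla^\perp\HH|^2+2m|\HH|^4 ,
\end{equation}
and one looks for a Liouville theorem. This gives minimality for properly immersed submanifolds \cite{AM,Maeta1,Maeta2}. It also gives minimality for complete ones, under an integrability condition on $\HH$, a lower bound on the Ricci curvature or polynomial volume growth \cite{NU,Luo1,Luo2,Maeta3,DDW}. These results lead to the biminimal form of the global Chen conjecture:
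\begin{quote}
\emph{Is every complete $\lambda$-biminimal submanifold of $N^n(c)$, with $c\le0$ and $\lambda\ge0$, minimal?}
\end{quote}
A positive answer would prove the global Chen conjecture in all codimensions. To our knowledge the question was undecided even for surfaces in $\R^3$. Our main result shows that the answer is negative.

\begin{theorem}\label{main}
Let $\lambda\geq0$ and let $\D$ be the open unit disc.
\begin{itemize}
\item[(a)] Let $c\le0$, $o\in N^3(c)$ and $\eta>0$. For every sufficiently small $R>0$ there is a complete, smooth, conformal, $\lambda$-biminimal immersion $X:\D\to N^3(c)$ such that
$$
0<H\le 1/R\qquad\text{and}\qquad (1-\eta)R<\operatorname{dist}(o,X)<(1+\eta)R\,.
$$
\item[(b)] For every $\alpha>1$ there is a complete, smooth, conformal, $\lambda$-biminimal immersion $\D\to\R^3$, with $H$ positive and bounded, whose geodesic balls $\mathcal B_r$ about a fixed point satisfy $\log\vol\mathcal B_r=O(r^2(\log r)^\alpha)$.
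\end{itemize}
\end{theorem}

Biminimality is preserved by products with a Euclidean factor and by totally geodesic inclusions of the target. Hence we have:

\begin{corollary}
For all $n>m\geq2$ and $\lambda\ge0$, the space $\R^n$ contains a complete immersed $\lambda$-biminimal submanifold of dimension $m$ whose mean curvature vanishes nowhere.
\end{corollary}

The range of $\alpha$ in Theorem~\ref{main}(b) and the range of $m$ in the corollary are optimal, by the following complement.

\begin{proposition}\label{volume}
Let $M^m$ be a complete $\lambda$-biminimal submanifold of $N^n(c)$, with $c\le0$ and $\lambda\ge0$. If
$$
\int^{\infty}\frac{r\,dr}{\log(e+\vol\mathcal B_r)}=\infty\,,
$$
then $M$ is minimal.
\end{proposition}

Its proof adapts Grigor'yan's uniqueness argument for the heat equation \cite[\S9]{Grig}. For Liouville theorems of this type when $\log\vol\mathcal B_r=O(r^2)$, see \cite{PRS}.

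\begin{remark}
The surfaces of Theorem~\ref{main} do not satisfy \eqref{tangent}, and we do not decide Chen's conjecture in higher codimension. The theorem shows that even its global form cannot be proved without the tangential equation.
\end{remark}

\begin{remark}
Part (a) is a fourth order counterpart of the complete bounded complex curves of Jones \cite{Jones} and minimal surfaces of Nadirashvili \cite{Nad}. The use of gap series to obtain completeness goes back to de~Brito \cite{Brito}. The additional difficulty here is that $H$ is not prescribed. It is coupled to the curvature through \eqref{bimin}, and the large curvature needed for completeness pushes bounded solutions of \eqref{bimin} towards zero. We shall confine most of this curvature to a set of very small capacity.
\end{remark}

Section~\ref{basic} reduces the problem to a system on the disc and collects the estimates that we need. Section~\ref{proof} contains the proof of Theorem~\ref{main}, followed by that of Proposition~\ref{volume}.

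\section{Basic facts on the Dirac equation in the disc}\label{basic}

We identify $\R^3$ with the imaginary quaternions and $\C$ with $\R+\R\qi$, so that $\qj a=\bar a\qj$ and $\qk a=\bar a\qk$ for $a\in\C$. For a quaternion valued function of $z=x+\qi y$ we set $\partial\psi=\frac12(\psi_x-\qi\psi_y)$ and $\db\psi=\frac12(\psi_x+\qi\psi_y)$. Norms of derivatives on $\D$, and the Laplacian $\Delta_0$, refer to the flat metric.

We use the spinor representation of surfaces (see \cite{KPP}) in the following form.

\begin{proposition}\label{reduction}
Let $U:\D\to\R$ be continuous and let $\psi\in W^{1,6}_{\rm loc}$ be a nowhere vanishing, quaternion valued solution of
\begin{equation}\label{dirac}
\db\psi=U\qj\,\psi\,.
\end{equation}
Then $dX=\bar\psi\,\qk\,dz\,\psi$ defines a conformal immersion $X:\D\to\R^3$, with metric $|\psi|^4|dz|^2$ and unit normal $\nu=-\psi^{-1}\qi\psi$.

Let $\rho>0$ be a smooth function on $\R^3$ and put $\ell=\grad\log\rho$; along the immersion, both are evaluated at $X$. The mean curvature $H$ of $X$ in the ambient metric $\rho^2\langle\,,\rangle$ is given by
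\begin{equation}\label{UH}
2U=(\rho H+\langle\ell,\nu\rangle)\,|\psi|^2 .
\end{equation}
If $X$ is smooth and this metric has constant curvature $c$ near $X(\D)$, then $X$ is $\lambda$-biminimal if and only if
\begin{equation}\label{HV}
\Delta_0H=VH\,,\qquad V=|d\nu+\langle\ell,\nu\rangle dX|^2+(\lambda-2c)\rho^2|\psi|^4 .
\end{equation}
\end{proposition}

\begin{proof}
The vectors $\bar\psi\qk\psi$, $\bar\psi\qj\psi$, $\bar\psi\qi\psi$ are orthogonal and have length $|\psi|^2$. The first two are to be $X_x$ and $X_y$. By \eqref{dirac},
\begin{align*}
(\bar\psi\qk\psi)_y-(\bar\psi\qj\psi)_x&=-4\im(\bar\psi\,\qj\,\db\psi)=0\,,\\
(\bar\psi\qk\psi)_x+(\bar\psi\qj\psi)_y&=4\im(\bar\psi\,\qk\,\db\psi)=4U|\psi|^2\nu\,.
\end{align*}
So $X$ exists, and its Euclidean mean curvature is $2U/|\psi|^2$. If $A_0$ is the Euclidean shape operator, then $\rho A=A_0-\langle\ell,\nu\rangle I$. Taking the trace gives \eqref{UH}. Multiplying \eqref{bimin} by $\rho^2|\psi|^4$ gives \eqref{HV}.
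\end{proof}

Equation \eqref{dirac} is linear, and is invariant under right multiplication by constants. Moreover, if $s\not\equiv0$ is holomorphic, then
\begin{equation}\label{factor}
\db\Phi=U\,\frac{\bar s}{s}\,\qj\,\Phi\quad\Longrightarrow\quad s\Phi\ \text{ solves \eqref{dirac}}.
\end{equation}

\begin{example}
Two explicit solutions explain the construction. If $\xi$ and $s$ are holomorphic and $2\xi'=s^2$, then $\psi=s\,(1+\bar\xi\qj)/(1+|\xi|^2)$ solves \eqref{dirac} with $2U=|\psi|^2$. The map $X$ takes values in a unit sphere and is branched at the zeros of $s$. On the other hand, for $U=0$ and $b>0$, the solution $\psi=z+b\qj$ gives Enneper's surface. It removes the branch point of $\psi=z$, and $|d\nu|^2=8b^2(|z|^2+b^2)^{-2}$ concentrates at the origin as $b\to0$. The surface of Theorem~\ref{main}(a) resembles the first model away from the zeros of $s$, and the second near a simple zero.
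\end{example}

We now introduce the weights. Put $\delta=1-|z|$ and $t=\log(1/\delta)$, so that functions of $t\geq0$ become functions on $\D$. For parts (a) and (b) of Theorem~\ref{main} we take, respectively,
\begin{equation}\label{omega}
\omega=\frac1{1+t}\qquad\text{and}\qquad\omega=(t+3)^{-1/2}\big(\log(t+3)\big)^{-\alpha/2}.
\end{equation}
In both cases $\omega$ is decreasing, and
$$
\int_0^\infty\omega\,dt=\infty\,,\qquad \Omega(t):=\int_t^\infty\omega^2<\infty\,.
$$
Call a positive function $\mu$ \emph{slow} if $\mu(t)\le Ce^{|t-t'|/2}\mu(t')$ for all $t,t'$. All products of powers of $\omega$ and $\Omega$ are slow.

Let $W_z$ be the disc with centre $z$ and radius $\delta(z)/2$. For a positive function $f$ on $\D$ we set
$$
\|v\|_{p,f}=\sup_{z\in\D}\ \frac1{f(z)}\Big(\frac1{|W_z|}\int_{W_z}|v|^p\Big)^{1/p},\qquad \|v\|_f=\|v\|_{6,f}\,.
$$
Let $g(z,\zeta)=\frac1{2\pi}\log\big|\frac{1-\bar\zeta z}{z-\zeta}\big|$ and $k=\frac{1-|\zeta|^2}{1-\bar\zeta z}$. Integrating in $\zeta$ over $\D$, we define
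$$
Gv=\int g\,v\,,\qquad Tv=\frac1\pi\int\frac{k^2\,v}{z-\zeta}\,,
$$
$$
Sv=\frac1\pi\,\mathrm{p.v.}\!\int\Big(\frac{\bar\zeta^2}{(1-\bar\zeta z)^2}-\frac1{(z-\zeta)^2}\Big)v\,.
$$

\begin{lemma}\label{operators}
Let $\mu$ be slow. The following hold whenever the norms on the right are finite.
\begin{itemize}
\item[(i)] $\|Tv\|_{\mu/\delta}\le C\|v\|_{\mu/\delta^2}$ and $\|Sv\|_{\mu/\delta}\le C\|v\|_{\mu/\delta}$.
\item[(ii)] If $\int_0^\infty\mu<\infty$, then
$$
|Gv|+\delta|dGv|\le C\|v\|_{3,\mu/\delta^2}\int_t^\infty\mu\,,\qquad \osc_{\D}v\le C\|dv\|_{\mu/\delta}\,.
$$
\item[(iii)] Let $v_j$ be bounded in the norm used above for $T$, $S$ or $G$, and tend to $0$ in the corresponding space $L^p_{\rm loc}$. Then $Tv_j\to0$ in $L^6_{\rm loc}$, $Sv_j\to0$ in $L^6_{\rm loc}$ or $Gv_j\to0$ in $C^1_{\rm loc}$, respectively.
\item[(iv)] $\Delta_0Gv=-v$, $\db Tv=v$ and $\db Sv=\partial v$. If $v\in W^{1,6}_{\rm loc}$ and $\|v\|_{\mu/\delta}+\|\partial v\|_{\mu/\delta^2}<\infty$, then $Sv=T\partial v$.
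\end{itemize}
\end{lemma}

\begin{proof}
Fix $z_0$, let $z\in W_{z_0}$ and put $W'=\{|\zeta-z_0|<\frac34\delta(z_0)\}$. On $W'$ the functions $\delta$ and $\mu$ are comparable to their values at $z_0$. There the kernels of $T$ and $dG$ are $O(|z-\zeta|^{-1})$, and $g\le C\log(C\delta(z_0)/|z-\zeta|)$. The kernel of $S$ is that of the Beurling transform, which is bounded on $L^6(\C)$, plus $O(\delta(z_0)^{-2})$. So the contribution of $W'$ satisfies the stated bounds, by the inequalities of Young and H\"older.

Outside $W'$, the quantity $|z-\zeta|$ is comparable to $|1-\bar\zeta z|$. The kernel of $\pi S$ equals $\frac{k}{z-\zeta}\big(\frac{\bar\zeta}{1-\bar\zeta z}-\frac1{z-\zeta}\big)$. Hence the kernels of $T$ and $S$, and the function $g+\delta(z)|d_zg|$, are bounded by constant multiples of
$$
\frac{\delta(\zeta)^2}{|1-\bar\zeta z|^3}\,,\qquad
\frac{\delta(\zeta)}{|1-\bar\zeta z|^3}\,,\qquad
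\frac{\delta(z)\delta(\zeta)}{|1-\bar\zeta z|^2}\,,
$$
respectively. These majorants vary by a bounded factor on each $W_\zeta$, so we may replace $|v|$ by its norm times its weight. For $j=2,3$, the mean of $|1-\bar\zeta z|^{-j}$ over a circle centred at $0$ is at most $C(\delta(z)+\delta(\zeta))^{1-j}$. It remains to note that, since $\mu$ is slow,
$$
\int_0^1\frac{\mu(\log\frac1u)\,du}{(\delta+u)^2}\le C\,\frac{\mu(t)}{\delta}\,,\qquad
\int_0^\infty\min(1,e^{t'-t})\,\mu(t')\,dt'\le C\int_t^\infty\mu\,.
$$
Morrey's inequality gives $\osc_{W_z}v\le C\mu(z)\|dv\|_{\mu/\delta}$, and summing along a radius completes (ii).

The same majorants show that the contribution of $\{|\zeta|>r\}$ tends to $0$ as $r\to1$, uniformly for $z$ in a compact set and $v$ in a bounded set. This gives (iii).

For compactly supported $v$, the identities in (iv) follow from those for the Cauchy and Beurling transforms. Indeed,
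$$
\frac{k^2}{z-\zeta}=\frac1{z-\zeta}+\frac{(1+k)\bar\zeta}{1-\bar\zeta z}\,,
$$
and the last term is holomorphic in $z$, with $\partial_\zeta$-derivative $-\bar\zeta^2/(1-\bar\zeta z)^2$. In general we multiply $v$ by cut-off functions $\chi_j\to1$ with $|d\chi_j|\le C/\delta$ and apply (iii).
\end{proof}

The next lemma solves the equation in \eqref{factor} with $|\Phi|$ close to $1$, although the coefficient need not be integrable along any radius.

\begin{lemma}\label{similarity}
There is a constant $C$ such that the following holds for all sufficiently small $\e>0$. To each measurable $q:\D\to\C$ with $|q|\le\e\omega/\delta$ one can assign $w:\D\to\R$, $\beta:\D\to\C$ and a quaternion valued $\Phi\in W^{1,6}_{\rm loc}$ such that $|\Phi|^2=e^w$ and
\begin{gather}
d\Phi=\big(\partial w\,dz+(\beta\,dz+q\,d\bar z)\qj\big)\Phi\,,\label{frame}\\
w=4G(|q|^2-|\beta|^2)\,,\qquad e^w\beta=S(e^wq)-2T(e^wq\,\partial w)\,.\label{GC}
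\end{gather}
In particular $\db\Phi=q\qj\Phi$. Moreover
\begin{equation}\label{est}
|w|+\delta|dw|+G(|d\Phi|^2)\le C\e^2\Omega\,,\qquad \|\beta\|_{\omega/\delta}+\sup_z\,\osc_{W_z}\Phi\le C\e\,,
\end{equation}
and the map $q\mapsto\Phi$ is continuous from $L^6_{\rm loc}$ to $W^{1,6}_{\rm loc}$.
\end{lemma}

\begin{proof}
Put $\gamma=e^w\beta$ and regard \eqref{GC} as a fixed point problem for $(w,\gamma)$, with the norm
$$
\sup|w|+\sup\delta|dw|+\|\gamma\|_{\omega/\delta}\,.
$$
Consider the closed ball of radius $K\e\le1$. By Lemma~\ref{operators}, on this ball the two right sides have norm at most $C(1+K^2)\e^2$ and $C\e$, with $C$ independent of $K$. Their Lipschitz constants are at most $C(1+K)\e$. Taking $K=2C$ and $\e$ small, we obtain a unique fixed point in the ball. Lemma~\ref{operators}(ii) then gives
$$
|w|+\delta|dw|+G(|\Delta_0w|+|q|^2+|\beta|^2)\le C\e^2\Omega\,.
$$
Apply the Green operator of $\{|z|<r\}$ to $|dw|^2=\frac12\Delta_0w^2-w\Delta_0w$, and let $r\to1$. As $w\to0$ at $\partial\D$, we get $G(|dw|^2)\le C\e^2\Omega$ as well.

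Write \eqref{frame} as $d\Phi=\Theta\Phi$. The components of the equation $d\Theta=\Theta\wedge\Theta$ in $\C$ and in $\C\qj$ are
$$
\db\partial w=|\beta|^2-|q|^2,\qquad \partial q-\db\beta=q\,\partial w+\beta\,\db w\,.
$$
Both follow from \eqref{GC} and Lemma~\ref{operators}(iv). We now use a theorem of Mardare \cite{Mardare}: on a simply connected plane domain, a linear Pfaff system whose coefficients lie in $L^p_{\rm loc}$, $p>2$, and satisfy the integrability condition as distributions has a unique $W^{1,p}_{\rm loc}$ solution with given value at a point. We take $\Phi(0)=e^{w(0)/2}$. Then $d|\Phi|^2=|\Phi|^2dw$, so $|\Phi|^2=e^w$. The rest of \eqref{est} follows from \eqref{frame} and Morrey's inequality.

Finally, let $q_j\to q$ in $L^6_{\rm loc}$. The functions $w_j$ are bounded in $W^{2,3}_{\rm loc}$, so a subsequence converges in $C^1_{\rm loc}$. By \eqref{GC} and Lemma~\ref{operators}(iii), the $\gamma_j$ then converge in $L^6_{\rm loc}$, and the limit is a fixed point for $q$ in the same ball. By uniqueness $\Theta_j\to\Theta$ in $L^6_{\rm loc}$. The $\Phi_j$ are bounded in $W^{1,6}_{\rm loc}$, and any locally uniform limit solves \eqref{frame} with the same initial value as $\Phi$. Hence $\Phi_j\to\Phi$ locally uniformly, and then in $W^{1,6}_{\rm loc}$ by \eqref{frame}.
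\end{proof}

\section{Proof of the main Theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat both parts together, with $\omega$ as in \eqref{omega}. Let $\e>0$ be small. The constants $C$, and those implied by $O(\e)$, do not depend on $\e$, nor on the objects $n$ and $U$ introduced below.

Multiplying the ambient metric by $R^{-2}$ replaces $(c,\lambda)$ by $(R^2c,R^2\lambda)$. So we may assume that
$$
R=1\,,\qquad c=-4\kappa\,,\qquad 0\le\kappa\le\e\,,\qquad0\le\lambda\le1\,.
$$
Fix $\vartheta\in C_c^\infty(\R^3)$ with $\vartheta(p)=|p|^2$ for $|p|\le2$, and put $\rho=(1-\kappa\vartheta)^{-1}$. Then $\|\rho-1\|_{C^2}\le C\e$, and $\rho^2\langle\,,\rangle$ has curvature $c$ on $\{|p|<2\}$. In part (b) we have $\kappa=0$ and $\rho=1$. We first solve \eqref{dirac}--\eqref{HV}. In Step~5 we check that, in part (a), the surface stays in $\{|p|<2\}$.

\medskip\noindent\emph{Step 1: a complete branched metric.}
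For a large integer $\Lambda$, put $\omega_j=\omega(j\log\Lambda)$, $b_j=(\Lambda^j\omega_j)^{1/2}$ and
$$
\sigma(z)=\sum_{j\ge1}b_j\,z^{\Lambda^j}.
$$
If $|z|\le\exp(-\Lambda^{-j})$, the moduli of the terms other than the $j$-th add up to at most
$$
Cb_j\sum_{i\ge1}\big(\Lambda^{-i/4}+\Lambda^{i/2}e^{-\Lambda^i}\big),
$$
where $C$ is independent of $\Lambda$, because $\omega$ is slow and decreasing. We fix $\Lambda$ so that this is at most $e^{-2}b_j/2$. For a given $z$, the least admissible $j$ has $\Lambda^j$ comparable to $1/\delta(z)$. Therefore $|\sigma|^2\le C\omega/\delta$.

On the annulus $\exp(-2\Lambda^{-j})\le|z|\le\exp(-\Lambda^{-j})$ we have $|\sigma|\ge e^{-2}b_j/2$. These annuli are disjoint, and a path which crosses the $j$-th one has $\int|\sigma|^2|dz|\ge\omega_j/C$ there. Consequently a constant multiple $s$ of $\sigma$ satisfies
\begin{equation}\label{s}
|s|^2\le\frac{\e\omega}{\delta}\,,\qquad \int_\Gamma|s|^2|dz|\ \ge\ \e\Big(\frac1C\int_0^{t_0}\omega\,dt-C\Big)
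\end{equation}
for every path $\Gamma$ from $0$ to the circle $\{t=t_0\}$.

\medskip\noindent\emph{Step 2: the size of the necks.}
Let $z_n$, $n\ge1$, be the distinct zeros of $s$, with multiplicities $m_n$. Each norm $\|g(\cdot,z_n)\|_\Omega$ is finite, since $g(\cdot,z_n)=O(\delta)$ near $\partial\D$. Choose $M_n$ so large that the closed discs $D_n=\{g(\cdot,z_n)\ge M_n\}$ are pairwise disjoint, $D_n\subset W_{z_n}$ and $\|g(\cdot,z_n)\|_\Omega\le2^{-n}\e M_n$. The family $\{D_n\}$ is locally finite. Put
$$
E=\bigcup_n D_n\,,\qquad P=\sum_n g(\cdot,z_n)/M_n\,.
$$
Then $P$ is positive and superharmonic, and
\begin{equation}\label{P}
P\ge1\ \text{ on }E\,,\qquad\|P\|_\Omega\le\e\,.
\end{equation}

Let $\chi_n:\D\to[0,1]$ be smooth, equal to $0$ near $z_n$ and to $1$ outside $D_n$. For $\e_n>0$ define
$$
a_n=\frac{\e_n}{(z-z_n)^{m_n}}\,,\qquad u_n=\frac{\bar a_n}{a_n}\,,\qquad L_n=1+\sup|d(\chi_nu_n)|\,.
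$$
The function $sa_n$ is holomorphic, and $L_n$ does not depend on $\e_n$. We choose $\e_n$ so small that
\begin{equation}\label{an}
L_n\|\chi_na_n\|_{C^1(\D)}\le2^{-n}\e\,,\qquad |sa_n|^2\le\frac{\e\omega}{2\delta}\ \text{ on }D_n\,.
\end{equation}
We also set $a_0=\chi_0=u_0=L_0=1$.

\medskip\noindent\emph{Step 3: a map on potentials.}
Consider the closed convex set
$$
\mathcal K=\{U\in C(\D,\R):\ |U|\le\e\omega/\delta\}\,,
$$
with the topology of locally uniform convergence. Given $U\in\mathcal K$, apply Lemma~\ref{similarity} to $q_n=Uu_n\bar s/s$ for each $n\ge0$, obtaining $w_n$, $\beta_n$ and $\Phi_n$. For $n\ge1$ we multiply $\Phi_n$ on the right by a constant, of modulus $1+O(\e)$, so that
\begin{equation}\label{orth}
\Phi_n(z_n)=\qj\,\Phi_0(z_n)\,.
\end{equation}
Define
$$
\psi=\sum_{n\ge0}sa_n\Phi_n\,,\qquad\Psi=\sum_{n\ge0}\chi_na_n\Phi_n\,.
$$
By \eqref{an}, both series converge in $W^{1,6}_{\rm loc}$, uniformly with respect to $U$. By \eqref{factor}, applied to each $sa_n$, the function $\psi$ solves \eqref{dirac}. Outside $E$ we have $\psi=s\Psi$. From \eqref{est}, \eqref{an}, Minkowski's inequality and $G(1)\le C\Omega$ we get
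\begin{equation}\label{Psi}
|\Psi|=1+O(\e)\,,\qquad G(|d\Psi|^2)\le C\e^2\Omega\,.
\end{equation}
On $D_n$, the oscillation bound in \eqref{est}, together with \eqref{an} and \eqref{orth}, gives
$$
\psi=(s+sa_n\qj)\,\Phi_0(z_n)+O(\e)\,(|s|+|sa_n|)\,.
$$
Since $\C$ and $\C\qj$ are orthogonal, it follows that
\begin{equation}\label{modulus}
|\psi|^2=(1+O(\e))\Big(|s|^2+\sum_{n\ge1}\mathbf 1_{D_n}|sa_n|^2\Big).
\end{equation}
Now $sa_n$ has no zero in $D_n$. Thus $|\psi|$ has a positive lower bound on each compact set, independent of $U$.

Let $X$, $\nu$ and $V$ be as in Proposition~\ref{reduction}. Put $\tilde\nu=-\Psi^{-1}\qi\Psi$, which equals $\nu$ outside $E$, and normalize $X$ by $X(0)=-\tilde\nu(0)$. The potential $V$ is nonnegative and is bounded in $L^3_{\rm loc}$, uniformly in $U$. Outside $E$ it is at most $C(|d\Psi|^2+\e^2\omega^2/\delta^2)$. By \eqref{Psi}, the function $V_0=V\mathbf 1_{\D\setminus E}$ therefore satisfies $GV_0\le C\e^2\Omega$.

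For $r<1$, let $H_r$ solve $\Delta_0H_r=VH_r$ in $\{|z|<r\}$ with boundary value $1$. By the maximum principle $0\le H_r\le1$, and $H_r$ decreases as $r\to1$ to a solution $H\in W^{2,3}_{\rm loc}(\D)$. The function $H_r+GV_0+P$ is superharmonic on $\{|z|<r\}\setminus E$. It is lower semicontinuous, and at least $1$ on $E$ and on $\{|z|=r\}$. Hence it is at least $1$ throughout, and so
\begin{equation}\label{H}
0\le1-H\le C\e^2\Omega+P\,,\qquad\|1-H\|_\Omega\le C\e\,.
\end{equation}
Note that this estimate requires no upper bound for $V$ on $E$.

The function $H$ is the only solution of $\Delta_0H=VH$ with $\|1-H\|_\Omega<\infty$. Indeed, if $H'$ is another one, then $|H-H'|$ is subharmonic. Its value at $z$ is at most its mean over $W_z$, which is $O(\Omega)$ and tends to $0$ at $\partial\D$.

We now define
$$
F(U)=\tfrac12\,(\rho H+\langle\ell,\nu\rangle)\,|\psi|^2 .
$$

\medskip\noindent\emph{Step 4: the fixed point.}
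By \eqref{s}, \eqref{an} and \eqref{modulus} we have $|F(U)|\le\frac34(1+C\e)\,\e\omega/\delta$. So $F(\mathcal K)\subset\mathcal K$ for small $\e$. The set $F(\mathcal K)$ is bounded in $W^{1,6}_{\rm loc}$, hence relatively compact in $\mathcal K$.

To prove continuity, let $U_j\to U$. By Lemma~\ref{similarity}, the corresponding $\psi_j$ and $\Psi_j$ converge to $\psi$ and $\Psi$ in $W^{1,6}_{\rm loc}$. Thus $X_j\to X$ in $C^1_{\rm loc}$ and $V_j\to V$ in $L^3_{\rm loc}$. The $H_j$ are bounded in $W^{2,3}_{\rm loc}$. Every locally uniform limit of a subsequence solves the equation with potential $V$ and satisfies \eqref{H}, so it equals $H$. Therefore $F(U_j)\to F(U)$.

By the Schauder--Tychonoff theorem, $F$ has a fixed point $U$, which we keep from now on. It solves \eqref{dirac}--\eqref{HV} and is locally H\"older continuous. Schauder estimates for \eqref{dirac} and \eqref{HV} show that $\psi$, $H$, and hence $U=F(U)$, gain one derivative at each step. So all of them are smooth. By \eqref{UH}, $H$ is the mean curvature of $X$. By \eqref{H} it is not identically zero when $\e$ is small, so $0<H\le1$ by the strong maximum principle.

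By \eqref{modulus}, the length element $\rho|\psi|^2|dz|$ is at least $\frac12|s|^2|dz|$. Since $\int_0^\infty\omega=\infty$, \eqref{s} shows that $X$ is complete.

In part (b) we use $\int_0^{t_0}\omega\ge t_0\,\omega(t_0)$. By \eqref{s}, the geodesic ball $\mathcal B_r$ about $0$ lies in $\{t\le t_0\}$ for some $t_0=O(r^2(\log r)^\alpha)$. The area element is at most $C\delta^{-2}dx\,dy$, so this set has area at most $Ce^{t_0}$. This proves (b).

\medskip\noindent\emph{Step 5: the surface stays near a sphere.}
Now let $\omega=1/(1+t)$, so that $\Omega=\omega$. Put $[v]=\|v\|_{\omega^2/\delta}$, and write $v\approx v'$ if $[v-v']\le C\e$. By \eqref{P} and \eqref{H},
\begin{equation}\label{negl}
|v|\le C(1-H+\mathbf 1_E)\,\omega/\delta\quad\Longrightarrow\quad v\approx0\,.
\end{equation}
Let $h=\rho+\langle\ell,\tilde\nu\rangle=1+O(\e)$. By \eqref{frame}, \eqref{est}, \eqref{an} and \eqref{modulus}, the differentials of $w_n$, $\Psi$, $X$ and $h$ have norm $\|\cdot\|_{\omega/\delta}$ at most $C\e$. From $U=F(U)$ and \eqref{negl} we obtain, uniformly in $n\geq0$,
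\begin{equation}\label{vn}
e^{w_n}q_n\approx v_n:=\tfrac12\,e^{w_n}h\,|\Psi|^2\chi_nu_n\,\bar s^{\,2}.
\end{equation}
Since $\partial\bar s=0$, we have $\|\partial v_n\|_{\omega^2/\delta^2}\le CL_n\e$. By Lemma~\ref{operators}(iv), the second equation in \eqref{GC} becomes
$$
e^{w_n}\beta_n=T\partial v_n+S(e^{w_n}q_n-v_n)-2T(e^{w_n}q_n\,\partial w_n)\,.
$$
Hence $[\beta_n]\le CL_n\e$. Combining this with \eqref{est} gives $\big\||\beta_n|^2\big\|_{3,\omega^3/\delta^2}\le CL_n\e^2$. As $|q_n|=|q_0|$, we have $w_n-w_0=4G(|\beta_0|^2-|\beta_n|^2)$, and Lemma~\ref{operators}(ii) yields $[d(w_n-w_0)]\le CL_n\e^2$.

We insert these bounds into \eqref{frame} and sum over $n$. Using \eqref{an} and the identity $a_nq_n\qj=q_0\qj\,a_n$, we find
$$
d\Psi\approx(\partial w_0\,dz+q_0\,d\bar z\,\qj)\,\Psi\,.
$$
Outside $E$ we have $dX=\bar\Psi\,\bar s^{\,2}d\bar z\,\qk\Psi$ and $\tilde\nu=\nu$. So \eqref{negl} and \eqref{vn} give
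\begin{equation}\label{umbilic}
d\tilde\nu\approx-2\Psi^{-1}q_0\,d\bar z\,\qk\Psi\approx-h\,dX\,,\qquad\langle dX,\tilde\nu\rangle\approx0\,.
\end{equation}

Put $Y=X+\tilde\nu/h$, so that $|Y(0)|\le C\e$. On the set where $|Y|<\frac12$ we have $|X|<2$. There $h=\rho\,(1+2\kappa\langle X,\tilde\nu\rangle)$, and
$$
dh=2\kappa\rho\,\big(\langle X,d\tilde\nu+h\,dX\rangle+\langle dX,\tilde\nu\rangle\big)\,,\qquad
dY=\frac{d\tilde\nu+h\,dX}{h}-\frac{\tilde\nu\,dh}{h^2}\,.
$$
By \eqref{umbilic}, the function $f=\min(|Y|,\frac12)$ satisfies $[df]\le C\e$. Since $\omega^2$ is integrable, Lemma~\ref{operators}(ii) gives $f\le C\e$ on $\D$. For small $\e$ this means $|Y|\le C\e$, and thus $|X|=1+O(\e)$.

The surface therefore lies in the region where the ambient curvature is $c$, and it is $\lambda$-biminimal by Proposition~\ref{reduction}. Its points are at distance $1+O(\e)$ from the origin. Choosing $\e$ small in terms of $\eta$ proves (a).
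\end{proof}

\begin{proof}[Proof of Proposition~\ref{volume}]
By \eqref{KO}, the function $u=2m|\HH|^2$ satisfies $\Delta u\ge u^2$. Multiplying by $u\chi^6$, where $\chi\geq0$ is Lipschitz with compact support, we get
$$
\int\chi^6u^3\le9\int\chi^4u^2|d\chi|^2\le9\Big(\int\chi^6u^3\Big)^{2/3}\Big(\int|d\chi|^6\Big)^{1/3}.
$$
With H\"older's inequality this yields $\int_{\mathcal B_r}u^2\le81\vol\mathcal B_{2r}$ for $r\ge1$.

For $\theta>0$ put $v=(u-1/\theta)_+$, and put $v=0$ for $\theta=0$. On each compact set $v$ vanishes for small $\theta$, and $\partial_\theta v^2\le2v\Delta u$. Fix $0\le a<b$ and $r\geq1$. Let $\chi$ be a cut-off function equal to $1$ on $\mathcal B_{2r}$ and to $0$ outside $\mathcal B_{4r}$, with $|d\chi|\le1/(2r)$. For $a\le\theta\le b$, the function
$$
\xi=-\frac{\operatorname{dist}(\cdot,\mathcal B_r)^2}{4(2b-a-\theta)}
$$
satisfies $\partial_\theta\xi+|d\xi|^2\le0$. Integration by parts therefore gives
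$$
\frac d{d\theta}\int v^2\chi^2e^\xi\le4\int v^2|d\chi|^2e^\xi\le\frac{81}{r^2}\,e^{-r^2/(8(b-a))}\vol\mathcal B_{8r}\,.
$$
If $b-a\le J(r):=r^2/\big(8\log(e+\vol\mathcal B_{8r})\big)$, it follows that
$$
\int_{\mathcal B_r}v^2(\cdot,b)\le\int_{\mathcal B_{4r}}v^2(\cdot,a)+\frac{81(b-a)}{r^2}\,.
$$
The hypothesis implies $\sum_jJ(4^jr)=\infty$. Applying the last inequality with the radii $4^jr$, we reach $a=0$ after finitely many steps, and obtain $\int_{\mathcal B_r}v^2(\cdot,b)\le81\,b/r^2$. Letting $r\to\infty$ gives $u\le1/b$ for every $b>0$. Hence $\HH=0$.
\end{proof}

\begin{remark}
The construction rests on the gap between $\int\omega=\infty$, which gives completeness, and $\int\omega^2<\infty$, which keeps the equations perturbative. Since the area of $\{t\le t_0\}$ grows roughly like $e^{t_0}$, this gap closes at the growth rate of Proposition~\ref{volume}. Equation \eqref{normal} tolerates the necks because they have small capacity. Equation \eqref{tangent} is an additional pointwise constraint, and the fixed point scheme has no freedom left to impose it.
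\end{remark}

\end{document}
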